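\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ind}[1]{\mathbb{I}\{#1\}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Lloc}{L^1_{\mathrm{loc}}}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Public Projects with Lotteries and Balanced Budgets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Which mechanisms are dominant-strategy truthful, individually rational, and exactly budget-balanced?
For one buyer and one seller of one good, the classic answer of Hagerty and Rogerson is a random posted price.
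For many agents and one public project, Kuzmics and Steg showed that a deterministic mechanism must, under a participation normalization, be a unanimity vote on fixed cost shares.
These results leave open what randomization can do with more than two agents or with several projects.

We answer this question for any number of agents and projects when values are unrestricted.
With one project, every such mechanism is a lottery over unanimity votes.
With two or more projects this is false, and the correct characterization is as limits of \emph{signed} combinations of unanimity votes.
Nevertheless, no such mechanism can use the reports to choose between projects.
Each one behaves as if it drew a project from a fixed distribution and then only decided whether to build it.
Consequently, the best worst-case welfare guarantee with $m$ projects is exactly $1/m$ times the best guarantee with one.
\end{abstract}

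\section{Introduction}
Consider a group that may build one of several projects or keep the status quo.
Its members know their own values and can make payments.
Three natural requirements are that honest reporting is a dominant strategy, that nobody is worse off than under the status quo, and that the payments exactly cover the cost.
These requirements rule out efficiency~\cite{GL79}, so a designer needs to know which mechanisms remain.

One that remains is the \emph{unanimity vote}: announce a project and a division of its cost, and proceed if everybody agrees.
In bilateral trade this is a posted price, and random posted prices are the only possibility~\cite{HR87,CP16}.
For one project and many agents, unanimity votes are essentially the only deterministic possibility~\cite{KS17}.

However, a randomized mechanism need only meet the three requirements in expectation over its own coins.
It need not be a lottery over deterministic mechanisms that meet them.
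Can this freedom help a large group escape unanimity?
Can it help a group decide \emph{which} project to build?
To our knowledge, no characterization has been available for randomized mechanisms with three or more agents, or with several projects.

\paragraph{Model and main result.}
There are $n\ge2$ risk-neutral agents with quasilinear utility, and $m$ projects.
An agent's value for a project, relative to the status quo, can be any real number.
We call a mechanism \emph{admissible} if it meets the three requirements, and we allow a unanimity vote to propose a lottery over projects.

\begin{theorem*}[Main result, informal]
For $m=1$, every admissible mechanism is a lottery over unanimity votes.
For general $m$, a truthful allocation rule can be made admissible if and only if it is a limit of signed combinations of unanimity votes, and for $m\ge2$ negative weights are sometimes necessary.
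Every admissible mechanism has constants $\lambda_1,\dots,\lambda_m$, summing to at most one, such that
\[ \Pr[\text{project $k$ is built}]\le\lambda_k\qquad\text{at every profile of reports.} \]
\end{theorem*}

In particular, some project is built with probability at most $1/m$, even when every agent ranks it first by a wide margin.
Our only regularity assumption is measurability.
The one-project result also holds on bounded intervals of values, under the normalization of~\cite{KS17}.
For several projects we do need the unrestricted domain (Remark~\ref{rem:bounded}).

\subsection{Outline of Techniques}

\paragraph{One project.}
Truthfulness and budget balance are linear differential equations in the agents' utilities.
In Section~\ref{sec:one}, we differentiate the budget equation once in each agent's value.
Everything cancels except the total surplus times a mixed derivative of the allocation rule.
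That derivative therefore lives on the profiles of zero surplus, and we show that it is the distribution of the cost shares.

\paragraph{A density of proposals.}
With several projects, we obtain a one-project problem by moving all agents parallel to the surplus vector.
Section~\ref{sec:density} assembles the resulting distributions into one density $R$, which determines the mechanism.
This density obeys a symmetry condition that can be solved by Fourier transform at every nonzero frequency.
Frequency zero contributes nothing, because probabilities are bounded and values are not.

\paragraph{Characterization and welfare.}
Section~\ref{sec:several} deduces the characterization.
Since its weights may be negative, it does not directly bound any probability.
For that, we show that $R$ is a monotone polynomial in the surplus wherever all projects are worth their cost.
It follows that an agent can nearly maximize the probabilities of all projects with a single report.

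\subsection{Related Work}

\paragraph{Bilateral trade.}
Hagerty and Rogerson~\cite{HR87} characterize random posted prices under technical restrictions on the mechanism.
\v{C}opi\v{c} and Ponsat\'i~\cite{CP16} treat general randomized mechanisms for risk-neutral traders.
The two-agent case of our Theorem~\ref{thm:one} is essentially due to these works.
Gerstgrasser et al.~\cite{GGKLS19} characterize deterministic mechanisms for trading several identical units.

\paragraph{Public projects.}
B\"orgers~\cite{B15} presents the deterministic characterization for two agents and one project.
Kuzmics and Steg~\cite{KS17}, the closest work to ours, prove it for any number of agents when the lowest types get zero utility.
Serizawa~\cite{S99} characterizes deterministic symmetric rules for a divisible public good.
Without individual rationality, Roberts~\cite{R79} characterizes deterministic truthful rules on the unrestricted domain, and Nath and Sandholm~\cite{NS19} study budget balance there.
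Mailath and Postlewaite~\cite{MP90} show that provision fails in large groups even under Bayesian incentives.
On explicitly listed finite type spaces, optimal randomized mechanisms can be found by linear programming; see~\cite{C26}.

\paragraph{Integral geometry.}
For two agents, our symmetry condition is the one Hamel~\cite{H03} found in studying metrics whose geodesics are straight lines (Hilbert's fourth problem).
Representing its solutions by possibly signed measures on hyperplanes, and deriving the representation by Fourier transform, are ideas from that literature~\cite{P79,S86,A03}.
We adapt them to functions of higher degree and to $n$ agents.

\section{General Setting}

Agent $i$ has a value vector $v_i\in\R^m$, and $c\in\R^m$ lists the costs of the projects.
At a profile $v=(v_1,\dots,v_n)$, a mechanism builds project $k$ with probability $p_k(v)$, where $\sum_kp_k(v)\le1$.
It charges agent $i$ an expected payment $\pi_i(v)$.
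These functions are Borel measurable.
Let $U_i(v)=\ip{v_i}{p(v)}-\pi_i(v)$, and let $\sigma=\sigma(v)=\sum_iv_i-c$ be the \emph{surplus vector}.
Vector inequalities, including strict ones, hold in every coordinate, and $\one$ is the all-ones vector.

\begin{definition}
A mechanism is \emph{admissible} if it is truthful, individually rational, and budget-balanced:
\begin{align}
U_i(v_i',v_{-i})&\ge U_i(v)+\ip{p(v)}{v_i'-v_i}&&\text{for all }i,v,v_i',\label{eq:ic}\\
U_i(v)&\ge0&&\text{for all }i,v,\label{eq:ir}\\
\textstyle\sum_iU_i(v)&=\ip{\sigma}{p(v)}&&\text{for almost every }v.\label{eq:bb}
\end{align}
\end{definition}

Equation~\eqref{eq:bb} says that $\sum_i\pi_i=\ip{c}{p}$.
Mechanisms that balance the budget at every profile are of course included.
By~\eqref{eq:ic}, $U_i$ is convex in $v_i$ with subgradient $p$, and
\begin{equation}\label{eq:mon}
\ip{p(v_i',v_{-i})-p(v)}{v_i'-v_i}\ge0 .
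\end{equation}
We take $c=0$ from now on.
This loses nothing: replace $v_1$ by $v_1-c$ and $\pi_1$ by $\pi_1-\ip{c}{p}$.
Cost shares then lie in $H=\{\tau\in\R^n:\sum_i\tau_i=0\}$.

\begin{definition}
Let $\eta$ be a probability vector on the projects and let $\tau\in H$.
The \emph{unanimity vote} $(\eta,\tau)$ has allocation rule
\[ p^{\eta,\tau}(v)=\eta\cdot\ind{\tau_i\le\ip{\eta}{v_i}\text{ for all }i}, \]
and charges each agent $i$ the amount $\tau_i$ if the vote passes.
A \emph{lottery over votes} draws $(\eta,\tau)$ from a nonnegative measure of mass at most one, and does nothing with the remaining probability.
A \emph{signed combination of votes} is a finite real linear combination of rules $p^{\eta,\tau}$.
\end{definition}

Every lottery over votes is admissible.
Below, a \emph{test function} is smooth and compactly supported, and derivatives of nonsmooth functions are taken in the sense of distributions.

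\section{One Project}\label{sec:one}

\begin{theorem}\label{thm:one}
Let $m=1$. For every admissible mechanism there is a nonnegative measure $\nu$ on $H$, of mass at most one, such that $p(v)=\nu\{\tau:\tau\le v\}$ almost everywhere.
The same holds when each value is restricted to an interval $[l_i,h_i]$, provided $U_i=0$ whenever $v_i=l_i$.
\end{theorem}

We isolate the argument in a lemma, which we will reuse for several projects.
For $s\in\R^n$, write $S=\sum_is_i$.

\begin{lemma}\label{lem:one}
Let $\Omega=\prod_i(-\infty,h_i)$ with $h_i\le\infty$.
Let $q:\Omega\to[0,M]$ be measurable and vanish almost everywhere on $\{S<0\}$.
Suppose that locally integrable functions $u_1,\dots,u_n$ satisfy $\partial_iu_i=q$ and $\sum_iu_i=Sq$.
Then $q(s)=\nu\{\tau\le s\}$ almost everywhere, for a nonnegative measure $\nu$ on $H\cap\Omega$ of mass at most $M$.
\end{lemma}

\begin{proof}
Let $\nu=\partial_1\cdots\partial_nq$, and let $\partial_{-i}$ be the product of all the derivatives except $\partial_i$.
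Applying $\partial_1\cdots\partial_n$ to $\sum_iu_i=Sq$ gives
\[ \sum_i\partial_{-i}q=S\nu+\sum_i\partial_{-i}q . \]
So $S\nu=0$.
A test function vanishing on $H$ is $S$ times a test function.
Hence $\nu$ acts only on restrictions to $H$; that is, it is a distribution on $H\cap\Omega$.

For a test function $\phi$ on $\Omega$, put $\Phi(\tau)=\int_{s\ge\tau}\phi(s)\,ds$, so that $(-1)^n\partial_1\cdots\partial_n\Phi=\phi$.
The support of $\Phi$ meets $\{S\ge-1\}$ in a compact subset of $\Omega$, and $q$ is supported in $\{S\ge0\}$.
We may therefore cut $\Phi$ off away from the support of $q$ and integrate by parts:
\begin{equation}\label{eq:pair}
\int q\phi=\ip{\nu}{\Phi|_H}.
\end{equation}

To see that $\nu\ge0$, take a test function $\psi\ge0$ on $H\cap\Omega$ and a nonzero test function $\beta\ge0$ on $(0,1)$.
For small $\epsilon$, let $\phi(s)=\epsilon^{-n}\psi(s-Se_1)\beta(S/\epsilon)$.
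Then, for $\tau\in H$,
\[ \Phi(\tau)=\int_{w\ge0}\psi\bigl(\tau+\epsilon(w-\|w\|_1e_1)\bigr)\,\beta(\|w\|_1)\,dw . \]
As $\epsilon\to0$, this converges as a test function to a positive multiple of $\psi$.
The left side of~\eqref{eq:pair} is nonnegative, so $\ip{\nu}{\psi}\ge0$.
Thus $\nu$ is a nonnegative measure.
Fubini's theorem in~\eqref{eq:pair} gives the formula for $q$, and $q\le M$ bounds the mass.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
By~\eqref{eq:ir} and~\eqref{eq:bb}, $0\le U_i\le\sigma p$ almost everywhere.
So $U_i$ is locally integrable, and $p=0$ almost everywhere on $\{\sigma<0\}$.
By~\eqref{eq:ic}, $\partial_iU_i=p$, and Lemma~\ref{lem:one} applies.
For bounded intervals, first extend $p$ and all utilities by zero to the profiles in which some $v_j<l_j$.
The normalization keeps $U_i$ continuous in $v_i$, so the hypotheses of the lemma still hold.
\end{proof}

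Since $p$ is nondecreasing in each value, the exceptional profiles only involve tie-breaking.
At every interior profile,
\begin{equation}\label{eq:ties}
\nu\{\tau<v\}\le p(v)\le\nu\{\tau\le v\}.
\end{equation}

\section{A Density of Proposals}\label{sec:density}

We now allow any number of projects.
Let $Z=\{z\in(\R^m)^n:\sum_iz_i=0\}$, with coordinates $(z_2,\dots,z_n)$ and dimension $d=m(n-1)$.
For $t\in\R^n$ and $y\in\R^m$, let $t\otimes y$ be the profile $(t_1y,\dots,t_ny)$.
Let $\Delta=\{t\in\R^n_{\ge0}:\sum_it_i=1\}$.
We integrate over $H$ and $\Delta$ using Lebesgue measure in any $n-1$ of the coordinates.

\paragraph{Smoothing.}
Call an admissible mechanism \emph{smooth} if $p$ and all $U_i$ are $C^\infty$ on $\{\sigma\ne0\}$.
Ordinary convolution would destroy budget balance, so we average over symmetries of the problem.
Let $a\in Z$, and let $A$ be an invertible $m\times m$ matrix with positive entries and column sums less than one.
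With $A^\top v=(A^\top v_1,\dots,A^\top v_n)$, define
\[ p^{A,a}(v)=A\,p(A^\top v+a),\qquad U_i^{A,a}(v)=U_i(A^\top v+a). \]
An \emph{$\epsilon$-smoothing} is the average of these mechanisms against a test function that is a probability density on such pairs $(A,a)$, supported within distance $\epsilon$ of $(I,0)$.

\begin{lemma}\label{lem:smooth}
An $\epsilon$-smoothing of an admissible mechanism is admissible and smooth.
Its allocation rule converges to $p$ in $\Lloc$ as $\epsilon\to0$.
\end{lemma}

\begin{proof}
The conditions on $A$ make $p^{A,a}$ feasible.
Conditions~\eqref{eq:ic}--\eqref{eq:bb} are preserved by each transformation, since $\sigma(A^\top v+a)=A^\top\sigma(v)$, and then by averaging.

Near a profile with $\sigma_k\ne0$, replace the integration variables $a$ and row $k$ of $A$ by $w=A^\top v+a$.
This is an invertible affine substitution depending smoothly on $v$.
It expresses the averages as integrals of the locally integrable functions $p(w)$ and $U_i(w)$ against kernels that are smooth in $(v,w)$ and compactly supported in $w$.
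So the averages are smooth there.
They are also finite at $\sigma=0$, because $U_i$ is Lipschitz in $v_i$.
Finally, $p^{A,a}\to p$ in $\Lloc$ as $(A,a)\to(I,0)$.
\end{proof}

\paragraph{The density.}
The next lemma describes a smooth mechanism by one function.
Informally, $R(z,y)$ is the weight of the proposals that start to pass when the agents move from $z$ in direction $y$.

\begin{lemma}\label{lem:density}
For every smooth mechanism there is a function $R:Z\times\R^m\to\R_{\ge0}$, smooth where $y\ne0$, such that for $\sigma\ne0$,
\begin{equation}\label{eq:crofton}
U_i(v)=\int_\Delta t_i\,R(v-t\otimes\sigma,\sigma)\,dt .
\end{equation}
Moreover:
\begin{enumerate}
\item[(a)] $R(z,ry)=r^nR(z,y)$ for $r\ge0$, and $R(z,y)=0$ for $y<0$.
\item[(b)] For a constant $C$, the integral of $R(\cdot,y)$ over any ball of radius $L$ is at most $C\|y\|^nL^{d-(n-1)}$.
\item[(c)] $\partial_{z_{jk}}\partial_{y_l}R=\partial_{z_{jl}}\partial_{y_k}R$ for all agents $j\ge2$ and projects $k,l$.
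\end{enumerate}
\end{lemma}

\begin{proof}
Write $D_{ik}=\partial/\partial v_{ik}$.
Since $p=\nabla_{v_i}U_i$, we have $D_{ik}p_l=D_{il}p_k$.
Hence the tensors
\[ B_{k_1\dots k_n}=D_{2k_2}\cdots D_{nk_n}p_{k_1},\qquad T_{k_0k_1\dots k_n}=D_{1k_1}\cdots D_{nk_n}p_{k_0} \]
are symmetric in all their indices.
Define $R(z,0)=0$ and, for $y\ne0$,
\[ R(z,y)=B(z+e_1\otimes y)[y,\dots,y]. \]

Fix $z$ and $y\ne0$.
The profile $v(s)=z+s\otimes y$ has surplus $Sy$.
Put
\[ q(s)=\ip{y}{p(v(s))}\,\ind{S>0},\qquad u_i(s)=U_i(v(s))\,\ind{S>0}. \]
Then $\sum_iu_i=Sq$ and $u_i\ge0$.
It follows that $0\le q\le\|y\|_\infty$ and that $u_i\to0$ as $S\downarrow0$.
In particular $\partial_iu_i=q$ on all of $\R^n$, so Lemma~\ref{lem:one} gives $q(s)=\nu\{\tau\le s\}$.

Parametrize $H$ by $(\tau_2,\dots,\tau_n)$.
Near a point with $S>0$, the mixed difference of $q$ over a small box in $(s_2,\dots,s_n)$ is the $\nu$-measure of that box, because the constraint $\tau_1\le s_1$ is slack on it.
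So $\nu$ has density $\partial_2\cdots\partial_nq$.
Evaluating at $s=\tau+re_1$, the density at $\tau$ equals
\[ B(z+\tau\otimes y+e_1\otimes ry)[y,\dots,y]\qquad\text{for every }r>0 . \]
At $r=1$ this is $R(z+\tau\otimes y,y)$, so $R\ge0$.
Independence of $r$ gives homogeneity.
Also $p=0$ on $\{\sigma<0\}$ by~\eqref{eq:ir} and~\eqref{eq:bb}, which completes (a).

Integrating $q$ in $s_i$ gives $u_i(s)=\int_{\tau\le s}(s_i-\tau_i)\,d\nu$.
With $S=1$ and $\tau=s-t$, this is~\eqref{eq:crofton}.
The mass bound reads $\int_HR(z+\tau\otimes y,y)\,d\tau\le\|y\|_\infty$.
So $R(\cdot,y)$ has Euclidean integral $O(\|y\|^n)$ on each translate of the $(n-1)$-dimensional subspace $H\otimes y$.
Slicing a ball by these translates gives (b).

For (c), apply $D_{1k_1}\cdots D_{nk_n}$ to~\eqref{eq:bb}.
The same cancellation as in Lemma~\ref{lem:one} leaves $\sum_{k_0}\sigma_{k_0}T_{k_0k_1\dots k_n}=0$.
Therefore
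\[ \partial_{y_l}R=nB[e_l,y,\dots,y]+T[e_l,y,\dots,y]=nB[e_l,y,\dots,y]. \]
On this expression $\partial_{z_{jk}}$ acts as $D_{jk}-D_{1k}$, and $(D_{jk}-D_{1k})p_l$ is symmetric in $k$ and $l$.
\end{proof}

Since $n\ge2$, homogeneity makes $R$ continuously differentiable across $y=0$, and (c) holds there too.

\paragraph{Densities of votes.}
For any $C^1$ function $Q$ on $Z\times\R^m$, define
\[ P[Q](v)=\nabla_{v_1}\int_\Delta t_1\,Q(v-t\otimes\sigma,\sigma)\,dt . \]
A smooth mechanism has $p=P[R]$ on $\{\sigma\ne0\}$.
For nonzero $\theta\in\R^m_{\ge0}$ and $w\in\R^{n-1}$, let $g_w(\tau)=\exp(\mathrm{i}\sum_{j\ge2}w_j\tau_j)$ and
\[ Q_{\theta,w}(z,y)=g_w\bigl(\ip{\theta}{z_1},\dots,\ip{\theta}{z_n}\bigr)\,\ip{\theta}{y}_+^n . \]
Substituting $\tau_i=\ip{\theta}{v_i}-t_i\ip{\theta}{\sigma}$ and then differentiating gives
\begin{equation}\label{eq:wave}
P[Q_{\theta,w}](v)=\int_H\theta\cdot\ind{\tau_i\le\ip{\theta}{v_i}\text{ for all }i}\,g_w(\tau)\,d\tau .
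\end{equation}
This is a superposition of votes on the lottery $\theta/\|\theta\|_1$.
The following lemma says that $R$ inherits the linear identities of these densities.

\begin{lemma}\label{lem:transfer}
Let $R$ be as in Lemma~\ref{lem:density}, and let $\chi$ be a test function on $Z\times\R^m$.
If $\int\chi\,Q_{\theta,w}=0$ for all $w$ and all nonzero $\theta\ge0$, then $\int\chi R=0$.
\end{lemma}

The proof is in Appendix~\ref{app:transfer}.

\section{Several Projects}\label{sec:several}

\subsection{Characterization}

\begin{theorem}\label{thm:main}
Let $p$ be the allocation rule of a truthful mechanism.
Some payments make $p$ admissible if and only if $p$ is an $\Lloc$ limit of signed combinations of votes.
\end{theorem}

\begin{proof}
Suppose $p$ is admissible.
Let $\phi$ be a bounded, compactly supported, $\R^m$-valued function with $\int\ip{\phi}{p^{\eta,\tau}}=0$ for every vote.
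By the Hahn--Banach theorem, it suffices to show that $\int\ip{\phi}{p}=0$.

Let $R$ be the density of an $\epsilon$-smoothing of $p$.
For a $C^1$ function $Q$ that is homogeneous of degree $n$ in $y$, let $\bar Q(z,y)$ be the average of $Q(A^\top z+a,A^\top y)$ over the smoothing density.
By~\eqref{eq:crofton}, $P[\bar R]$ is the result of smoothing $p$ twice.

For $\|y\|=1$, the substitution in Lemma~\ref{lem:smooth} writes $\bar Q(z,y)$ as an integral of $Q$ against a smooth kernel $\kappa$.
By homogeneity,
\[ \bar Q(z,y)=\int\|y\|^n\,\kappa(z,y/\|y\|;z',y')\,Q(z',y')\,dz'\,dy' . \]
This kernel and all its derivatives in $(z',y')$ are $C^1$ in $(z,y)$, and for bounded $z$ its support in $(z',y')$ is bounded.
Hence there is a test function $\chi$ with $\int\ip{\phi}{P[\bar Q]}=\int\chi Q$ for all such $Q$.

Now $Q_{\theta,w}(A^\top z+a,A^\top y)$ is a constant multiple of $Q_{A\theta,w}(z,y)$, and $A\theta\ge0$.
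So~\eqref{eq:wave} and the choice of $\phi$ give $\int\chi Q_{\theta,w}=0$.
By Lemma~\ref{lem:transfer}, $\int\ip{\phi}{P[\bar R]}=0$.
Letting $\epsilon\to0$ gives $\int\ip{\phi}{p}=0$.

Conversely, suppose that signed combinations $p^N$ converge to $p$.
They vanish on $\{\sigma<0\}$, so $p$ vanishes almost everywhere there.
In fact it vanishes everywhere there.
If $p(v)\ne0$, then applying~\eqref{eq:mon} to one agent at a time gives $p(v')\ne0$ on the open set of all $v'>v$.

For any truthful payments, $U_i(\cdot,v_{-i})$ is thus constant on $\{\sigma<0\}$.
Shift the payments to make this constant zero.
Then
\[ U_i(v)=\int_0^\infty\ip{\one}{p(v_i-r\one,v_{-i})}\,dr\ge0, \]
where only $r\le\max_k\sigma_k$ contributes.
The same formula gives the utilities in a vote.
It is linear and continuous in $p\in\Lloc$, so~\eqref{eq:bb} passes from votes to $p^N$ and then to $p$.
\end{proof}

Theorem~\ref{thm:one} shows that nonnegative weights suffice for one project.
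They suffice in no other case.

\begin{proposition}\label{prop:signed}
For all $n\ge2$ and $m\ge2$, some admissible mechanism balances the budget at every profile and does not agree almost everywhere with any lottery over votes.
\end{proposition}

Appendix~\ref{app:signed} gives the construction.
It takes the uniform distribution on a ball of votes and reverses its sign on a much smaller concentric ball.

\subsection{Choosing Between Projects}

\begin{theorem}\label{thm:agenda}
Every admissible mechanism satisfies $\sum_{k=1}^m\lambda_k\le1$, where $\lambda_k=\sup_vp_k(v)$.
\end{theorem}

So the allocation rule can be carried out by drawing project $k$ with probability $\lambda_k$ before seeing any report, and then building it with probability $p_k(v)/\lambda_k$.
We first prove the corresponding statement for a single agent.

\begin{lemma}\label{lem:menu}
In a smooth mechanism, for all $i$, $v_{-i}$, and $k$,
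\[ \lim_{r\to\infty}p_k(r\one,v_{-i})=\sup_{v_i}p_k(v_i,v_{-i}). \]
\end{lemma}

\begin{proof}
Relabel the agents so that $i=1$.
Let $\Delta'$ be the face $t_1=0$ of $\Delta$, with Lebesgue measure in $n-2$ coordinates (a unit point mass if $n=2$).
We claim that all $y$-derivatives of $R$ of order $n+1$ vanish on $\{y>0\}$, and that on $\{\sigma>0\}$,
\begin{align}
p(v)&=\frac1n\int_\Delta\nabla_yR(v-t\otimes\sigma,\sigma)\,dt,\label{eq:p}\\
\nabla_{v_1}p(v)&=\frac1{n(n-1)}\int_{\Delta'}\nabla_y^2R(v-t\otimes\sigma,\sigma)\,dt.\label{eq:dp}
\end{align}
All three statements hold with $Q_{\theta,w}$ and $P[Q_{\theta,w}]$ in place of $R$ and $p$.
The first holds because $\ip{\theta}{y}>0$, and the others follow from~\eqref{eq:wave}.
Pair any of the statements with a test function, substitute $v=z+t\otimes y$ where needed, and integrate by parts.
The statement then takes the form $\int\chi R=0$ for a test function $\chi$.
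So Lemma~\ref{lem:transfer} proves the claim.

Thus $R(z,\cdot)$ is a polynomial of degree at most $n$ on the positive orthant.
It is also nondecreasing there: put $v=z+e_1\otimes\epsilon y$ in~\eqref{eq:p}, divide by $\epsilon^{n-1}$, let $\epsilon\to0$, and use $p\ge0$.
All norms on polynomials of degree at most $n$ are equivalent.
So for $y\in[\delta,1]^m$, using Euler's identity in the last step,
\[ \|\nabla_y^2R(z,y)\|\le C\,R(z,\one)\le C\delta^{-n}R(z,y)=C_\delta\,y^\top\nabla_y^2R(z,y)\,y . \]
The constants do not depend on $z$.

Fix $v_{-1}$, and write $G(\sigma)$ for $p$ as a function of the surplus.
By~\eqref{eq:dp} and homogeneity,
\[ \|\nabla G(ry)\|\le C_\delta\,y^\top\nabla G(ry)\,y=C_\delta\,\frac{d}{dr}\ip{y}{G(ry)} . \]
Hence $\int_0^\infty\|\nabla G(ry)\|\,dr\le C_\delta$.
Average this bound over $y$ in the segment joining two points $y',y''\in[\delta,1]^m$.
Since $\int_1^\infty dr/r$ diverges, there is a sequence $r\to\infty$ along which the average of $r\|\nabla G(ry)\|$ tends to zero.
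Along it, $G(ry')-G(ry'')\to0$.

Let $h(y)=\sup_\sigma\ip{y}{G(\sigma)}$, which is continuous and sublinear.
By~\eqref{eq:mon}, $\ip{y}{G(ry+w)}\to h(y)$ as $r\to\infty$, for every fixed $w$.
The preceding paragraph therefore gives $h(y'+y'')\ge h(y')+h(y'')$.
So $h$ is additive on the positive orthant, and by continuity $h(\one)=\sum_kh(e_k)$.
Finally, each $p_k(r\one,v_{-1})$ is at most $h(e_k)$, while their sum tends to $h(\one)$.
Each must therefore tend to $h(e_k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:agenda}]
First let the mechanism be smooth, and take any profiles $v^{(1)},\dots,v^{(m)}$.
Replace agent 1's report in all of them by a common $r_1\one$.
By Lemma~\ref{lem:menu}, for large $r_1$ this lowers each $p_k(v^{(k)})$ by at most $\epsilon$.
Repeat for agents $2,\dots,n$.
All $m$ profiles have now become the same profile, so $\sum_kp_k(v^{(k)})\le1+mn\epsilon$.
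This proves the smooth case.

In general, Lemma~\ref{lem:smooth} gives the bound for the essential suprema, and we check that these equal the suprema.
Given $v$, consider the profiles with $v_i'=v_i+re_k+w_i$ and $\|w_i\|_\infty<1$ for all $i$.
Applying~\eqref{eq:mon} to one agent at a time gives $p_k(v')\ge p_k(v)-2n/r$ throughout this open set.
Now let $r\to\infty$.
\end{proof}

\begin{corollary}
A deterministic admissible mechanism agrees almost everywhere either with a unanimity vote on one fixed project or with the mechanism that never builds.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:agenda}, at most one project $k$ is ever built.
Then $U_i$ depends on $v_i$ only through $v_{ik}$.
So $D_{il}p_k=0$ for all $i$ and all $l\ne k$, and $p_k$ is almost everywhere a function of the values for project $k$.
Fix the other values generically and apply Theorem~\ref{thm:one}.
A measure whose distribution function takes only the values $0$ and $1$ is a unit point mass or zero.
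\end{proof}

\begin{remark}\label{rem:bounded}
Theorem~\ref{thm:agenda} fails if the reports are bounded.
Suppose $\sigma_k\le M$ always, and let $x=(\max_k\sigma_k)_+$.
Build a project of largest surplus with probability $(x/M)^{n-1}$, and set the payments so that every agent has utility $x^n/(nM^{n-1})$.
This utility is convex with the required subgradient, and the utilities sum to the expected surplus.
The mechanism is in the spirit of the balanced Groves mechanisms of~\cite{GL75,LT99}.
Its density does not depend on $z$, which is what Lemma~\ref{lem:density}(b) excludes on the unrestricted domain.
\end{remark}

\subsection{Welfare}

A designer may accept all reports but only need a guarantee on some of them.
Let $X\subseteq\R^n$ contain $0$ and some vector with positive sum.
Consider the profiles in which every project's vector of values lies in $X$ and $\max_k\sigma_k>0$.
A mechanism's \emph{guarantee} is the infimum of $\ip{\sigma}{p}/\max_k\sigma_k$ over these profiles.
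Let $\gamma_m(X)$ be the supremum of the guarantees of admissible mechanisms that balance the budget at every profile.

\begin{corollary}
For every such $X$, we have $\gamma_m(X)=\gamma_1(X)/m$.
If $X$ contains all vectors with $r<n/2$ entries equal to $-1$ and the rest equal to $1$, then $\gamma_m(X)\le2^{-r}/m$.
\end{corollary}

\begin{proof}
For the lower bound, draw a project uniformly and run a one-project mechanism on it.
No project contributes negative welfare, by~\eqref{eq:ir} and~\eqref{eq:bb}.
For the upper bound, choose $k$ with $\lambda_k\le1/m$ and set all values for the other projects to zero.
On these profiles the welfare ratio is $p_k$.
Moreover, $mp_k$ with utilities $mU_i$ is an exactly balanced admissible mechanism for one project.

For the last statement, let $m=1$ and choose the $r$ agents with value $-1$ uniformly at random.
A vote that ever passes on these profiles has $\tau\le\one$.
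Since $\sum_i\tau_i=0$, at most $n/2$ agents have $\tau_i\le-1$.
All $r$ chosen agents must be among them, which happens with probability at most $2^{-r}$.
By~\eqref{eq:ties}, some such profile has $p\le2^{-r}$.
\end{proof}

\section{Discussion}

\paragraph{Summary.}
We characterized the truthful, individually rational, budget-balanced mechanisms for public projects with unrestricted values.
For one project, randomization adds only a random choice of cost shares.
For several projects it adds mechanisms that are not lotteries over votes.
These mechanisms still cannot direct the group toward its best project, and they do not improve the worst-case welfare guarantee.

\paragraph{Future work.}
We do not know whether negative weights can strictly raise \emph{expected} welfare under some prior.
We also have not characterized mechanisms for several projects on restricted domains.
The answer must be different there: bounded values allow the mechanism of Remark~\ref{rem:bounded}, and nonnegative values allow one agent to choose a project and pay for it alone.
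A third question is how much of Theorem~\ref{thm:agenda} survives when the mechanism may run a small surplus.

\appendix

\section{The Density of Proposals}\label{app:transfer}

We use two standard facts about distributions~\cite[Section~3.2 and Theorem~2.3.3]{H90}.
First, the distributions on $\R$ that are positively homogeneous of degree $n$ are spanned by $r_+^n$ and $r_-^n$.
Second, a compactly supported distribution annihilates every smooth function that vanishes, with all its derivatives, on the support.

\begin{proof}[Proof of Lemma~\ref{lem:transfer}]
By Lemma~\ref{lem:density}(b), $R$ is tempered in $z$, locally uniformly in $y$.
We take Fourier transforms in $z$ only, with dual variable $\zeta=(\zeta_2,\dots,\zeta_n)$.

\emph{Removing frequency zero.}
Let $\beta$ be a test function equal to one near $\zeta=0$, and let $L\to\infty$.
Applying the Fourier multiplier $\beta(\zeta/L)$ to $R$ gives functions that converge to $R$ as distributions.
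The multiplier $\beta(L\zeta)$ is convolution with $L^{-d}\psi(z/L)$ for a Schwartz function $\psi$.
Covering $Z$ by a grid of balls of radius $L$ and using (b), we see that the result is $O(\|y\|^nL^{-(n-1)})$, which tends to zero.

It therefore suffices to treat the multiplier $\beta(\zeta/L)-\beta(L\zeta)$, whose support is compact and avoids the origin.
By a finite partition of unity, we may further assume that the multiplier is supported in $\{\zeta_{jk}\ne0\}$ for one fixed pair $(j,k)$.
Let $f$ be the result of applying it to $R$, and let $F$ be the transform of $f$.
Then $f$ inherits (a) and (c), and we must show $\int\chi f=0$.

\emph{Dependence on $y$.}
Condition (c) becomes
\begin{equation}\label{eq:fourier}
\zeta_{ik}\,\partial_{y_l}F=\zeta_{il}\,\partial_{y_k}F\qquad\text{for all }i\ge2\text{ and all }l.
\end{equation}
Put $\theta=\theta(\zeta)=\zeta_j/\zeta_{jk}$, so that $\theta_k=1$.
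Replace the coordinate $y_k$ by $r=\ip{\theta}{y}$.
In the new coordinates, \eqref{eq:fourier} with $i=j$ says that $F$ does not depend on $y_l$ for $l\ne k$.
By homogeneity,
\[ F=\alpha(\zeta)\,\ip{\theta}{y}_+^n+\alpha'(\zeta)\,\ip{\theta}{y}_-^n \]
for compactly supported distributions $\alpha$ and $\alpha'$.

Recall that $F=0$ on $\{y<0\}$.
At any $\zeta$, some $y<0$ close to $-e_k$ has $\ip{\theta}{y}<0$, so $\alpha'=0$ near $\zeta$.
If $\theta_l(\zeta)<0$, then some $y<0$ close to $-e_l$ has $\ip{\theta}{y}>0$, so $\alpha=0$ near $\zeta$.
Hence $\alpha'=0$, and $\alpha$ is supported in $\{\theta\ge0\}$.

\emph{Dependence on $\zeta$.}
Let $w_i=\zeta_{ik}$ for $i\ge2$, and let $\rho_{il}=\zeta_{il}-w_i\theta_l$ for $i\ne j$ and $l\ne k$.
Together with $(\theta_l)_{l\ne k}$, these are smooth coordinates on $\{\zeta_{jk}\ne0\}$.
The remaining equations in~\eqref{eq:fourier} say that $\rho_{il}\,\alpha=0$.
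So $\alpha$ is a distribution on the manifold $M=\{\rho=0\}$, on which $\zeta_i=w_i\theta$ for all $i\ge2$.

Up to a constant factor, $\int\chi f=\ip{\alpha}{\Psi|_M}$, where
\[ \Psi(\zeta)=\int\chi(z,y)\,e^{\mathrm{i}\ip{\zeta}{z}}\,\ip{\theta(\zeta)}{y}_+^n\,dz\,dy . \]
Using the coordinate $r$ in this integral shows that $\Psi$ is smooth.
On $M\cap\{\theta\ge0\}$ it equals $\int\chi\,Q_{\theta,w}=0$.
This set is the closure of its interior in $M$, so all derivatives of $\Psi|_M$ vanish on it as well.
It contains the support of $\alpha$, and therefore $\int\chi f=0$.
\end{proof}

\section{Negative Weights}\label{app:signed}

We need the following consequence of John's theorem~\cite{J48}.
That theorem places any convex body in $\R^N$ between an ellipsoid $E$ and its dilate $NE$ about the same center.

\begin{lemma}\label{lem:convex}
For each $N\ge1$ there is $\epsilon\in(0,1/4)$ with the following property.
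If $W\subset\R^N$ is a convex body of diameter at least $1/4$, if $W'\subseteq W$ is measurable with diameter at most $2\epsilon$, and if $\ell$ is affine, then $\int_{W'}\ell^2\le\frac12\int_W\ell^2$.
\end{lemma}

\begin{proof}
All implied constants depend only on $N$.
Let $E\subseteq W\subseteq NE$.
The longest axis of $NE$ has length at least $1/4$, and $W'$ lies in a slab of width $2\epsilon$ orthogonal to it.
So $\operatorname{vol}W'=O(\epsilon)\operatorname{vol}E$.
Mapping $E$ to the unit ball and comparing norms on affine functions gives $\operatorname{vol}E\cdot\sup_{NE}\ell^2=O(1)\int_E\ell^2$.
Thus $\int_{W'}\ell^2=O(\epsilon)\int_W\ell^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:signed}]
Let $\eta(x)=(x,1-x,0,\dots,0)$ for $x\in\R$.
In $\R\times H$, let $K$ and $K'$ be the closed balls about $(1/2,0)$ of radii $1/2$ and $\epsilon$, where $\epsilon$ comes from Lemma~\ref{lem:convex} with $N=n-1$.
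Let $\mu$ be the signed measure of total variation one whose density $f$ is a positive multiple of $\mathbb{I}_K-2\,\mathbb{I}_{K'}$.
Define $p$ and the $U_i$ by integrating those of the votes $(\eta(x),\tau)$ against $\mu$.
By linearity, \eqref{eq:bb} holds at every profile.
Hyperplanes are $\mu$-null, so $U_i$ is continuously differentiable in $v_i$ with gradient $p$.

\emph{Truthfulness.}
Consider the proposals on which agent $i$ is indifferent and which all the others accept:
\[ F_i(v)=\bigl\{(x,\tau)\in\R\times H:\ \tau_i=\ip{\eta(x)}{v_i},\ \ \tau_j\le\ip{\eta(x)}{v_j}\text{ for }j\ne i\bigr\}. \]
This is a convex subset of an $(n-1)$-dimensional hyperplane.
We give it Lebesgue measure in $x$ and $n-2$ of the other agents' shares.
For $u\in\R^m$, the substitution $\tau_i=\ip{\eta(x)}{v_i+ru}$ gives
\[ \ip{p(v_i+u,v_{-i})-p(v)}{u}=\int_0^1\Bigl(\int_{F_i(v_i+ru,\,v_{-i})}\ip{\eta(x)}{u}^2f\Bigr)dr . \]
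We show that the inner integral is nonnegative at every profile $v$.
This is clear unless $F_i(v)$ meets $K'$ in positive volume.

Each point of $F_i(v)$ is the start of a ray contained in $F_i(v)$.
Indeed, the slacks $\ip{\eta(x)}{v_j}-\tau_j$ sum to $\ip{\eta(x)}{\sigma}$, which is affine in $x$.
Move $x$ in a direction in which this sum does not decrease, and assign the whole change to one agent other than $i$.
So if $F_i(v)$ meets $K'$, then $W=F_i(v)\cap K$ has diameter at least $1/4$.
Lemma~\ref{lem:convex} with $W'=F_i(v)\cap K'$ shows that the inner integral is nonnegative.
Hence $U_i$ is convex in $v_i$, and~\eqref{eq:ic} holds.

\emph{Individual rationality and feasibility.}
The convex function $U_i(\cdot,v_{-i})$ vanishes on the open set $\{\sigma<0\}$, so it is nonnegative everywhere.
In~\eqref{eq:ic}, take $v_i'$ in that set and let $v_{ik}'\to-\infty$.
This gives $p_k\ge0$.
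Also $\sum_kp_k\le1$, because $\mu$ has total variation one.

\emph{The mechanism is not a lottery.}
Suppose a lottery $\mu'$ over votes has the same allocation rule almost everywhere.
Every vote passes when all values are large, so $\mu'$ only uses the first two projects.
We may thus regard it as a measure on pairs $(x,\tau)$.
Write $v_{i1}=a_i+b_i$ and $v_{i2}=a_i$.
Summing the coordinates of $p$ gives
\[ (\mu-\mu')\{(x,\tau):\tau-xb\le a\}=0\qquad\text{for almost all }a,b\in\R^n . \]
So for almost every $b$, the image of $\mu-\mu'$ under $(x,\tau)\mapsto\tau-xb$ is zero.
The Fourier transform of $\mu-\mu'$, as a measure on $\R\times\R^n$, therefore vanishes at $(-\ip{w}{b},w)$ for all $w$ and almost all $b$.
These points are dense, so $\mu=\mu'$.
This is a contradiction, because $\mu(K')<0$.
\end{proof}

\end{document}
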